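# The Ehrenfest time of the time dependent Hartree–Fock equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A large quantum system in the mean field regime is described by a density operator $\rho_h(t)$ on $L^2(\mathbb R^n)$, which solves the time dependent Hartree–Fock equation (TDHF). For smooth bounded potentials, Amour, Khodja and Nourrigat [AKN] proved that the Weyl symbol of $\rho_h(t)$ has an expansion in powers of $h$, in $L^1$ and in trace norm, whose first term solves the Vlasov equation. Their time intervals do not depend on $h$.

We determine how long this expansion remains valid. With an explicit constant $\Gamma$, the time is $\frac{2}{3\Gamma}\log\frac1h$ for smooth interactions and $\frac{1}{2\Gamma}\log\frac1h$ for interactions of finite smoothness. In the second case, two bounded derivatives suffice for an expansion to all orders. Both constants are optimal.

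Let $Op_h$ be the Weyl quantization. For a function $a(x,\xi)$ we set $\widehat a=(2\pi h)^nOp_h(a)$, and we write $\|a\|_{\rm tr}$ for the trace norm $\|\widehat a\|_{\mathcal L^1}$. We also set
$$\langle a,b\rangle=\int ab\,dxd\xi={\rm Tr}(Op_h(a)\widehat b),\qquad(\psi\star a)(x)=\int\psi(x-y)a(y,\eta)\,dyd\eta .$$
Let $V$ be the external potential and $W$ the interaction, both real. The Vlasov equation is
$$\partial_tu_0+2\xi\cdot\nabla_xu_0=E_0\cdot\nabla_\xi u_0,\qquad E_0=\nabla V+\nabla W\star u_0.\tag{1.1}$$
The (TDHF) equation, taken as in [AKN] without exchange term, is
$$ih\,\partial_t\rho_h=[-h^2\Delta+\phi_h,\rho_h],\qquad\phi_h(t,x)=V+{\rm Tr}\big(W(x-\cdot)\rho_h(t)\big).\tag{1.2}$$
By a solution we mean that $\rho_h(t)$ is the conjugate of $\rho_h(0)$ by the propagator of $-h^2\Delta+\phi_h$. We write $\rho_h(t)=\widehat{u_h(t)}$, take $t\ge0$, and assume:

**(H)** $\rho_h(0)=\widehat{F_h}$ is nonnegative with trace at most $1$, and $(F_h)_{0<h\le1}$ is bounded in $W^{\infty,1}(\mathbb R^{2n})$.

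Let $u_0$ solve (1.1) with $u_0(0)=F_h$. For $j\ge1$, define $u_j$ by $u_j(0)=0$ and
$$\partial_tu_j+2\xi\cdot\nabla_xu_j={\rm div}_\xi\sum_{k+l+l'=j}B_k[E_l]u_{l'},\qquad E_j=\nabla W\star u_j,\tag{1.3}$$
where
$$B_k[E]=\frac{(-1)^k}{4^k(2k+1)}\sum_{|\alpha|=2k}\frac{\partial^\alpha E}{\alpha!}\,\partial_\xi^\alpha .$$
The approximate solution is $u^{(N)}=\sum_{j<N}h^{2j}u_j$. This is the expansion of [AKN], whose odd terms vanish. Let $\kappa_V$ and $\kappa_W$ be the suprema of the operator norms of the Hessians of $V$ and $W$. We set
$$\Gamma=\sqrt{2(\kappa_V+\kappa_W)}$$
and exclude the trivial case $\Gamma=0$.

**Theorem 1.1.** *Assume (H). Let $V(t,x)$ and $W(x)$ be smooth in $x$, with bounded $x$-derivatives of every order $\ge2$, and let $V$ be piecewise continuous in $t$. If $W$ is unbounded, assume also that $u_h\in C(\mathbb R_+,\mathcal S)$ for each $h$. For all $A\ge1$, $N\ge0$ and $\alpha$, there is $C$ such that, whenever $h^2e^{3\Gamma t}\le A$,*
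$$\|\partial^\alpha(u_h-u^{(N)})(t)\|_{L^1}\le Ce^{|\alpha|\Gamma t}\big(h^2e^{3\Gamma t}\big)^N,\qquad\|(u_h-u^{(N)})(t)\|_{\rm tr}\le C\big(h^2e^{3\Gamma t}\big)^N.\tag{1.4}$$
*Moreover, $\|\partial^\alpha u_h(t)\|_{L^1}\le Ce^{Ct}$ for all $t\ge0$ and $h\in(0,1]$. The constants depend on the potentials only through $\Gamma$ and the bounds on their derivatives of order $\ge2$.*

On a fixed time interval one recovers the two theorems of [AKN]. The next result removes their smoothness assumption on $W$.

**Theorem 1.2.** *Assume (H), $V\in W^{\infty,\infty}(\mathbb R^n)$ and $W\in W^{2,\infty}(\mathbb R^n)$. For all $\gamma>\Gamma$, $A\ge1$, $N\ge0$ and $\alpha$, there is $C$ such that, whenever $h^2e^{4\gamma t}\le A$,*
$$\|\partial^\alpha(u_h-u^{(N)})(t)\|_{L^1}\le Ce^{|\alpha|\gamma t}\big(h^2e^{4\gamma t}\big)^N,\qquad\|(u_h-u^{(N)})(t)\|_{\rm tr}\le C\big(h^2e^{4\gamma t}\big)^N.\tag{1.5}$$

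Neither of the exponents $3$ and $4$ can be lowered. Let $d_N(t)$ be the smaller of the $L^1$ norm and the trace norm of $(u_h-u^{(N)})(t)$.

**Theorem 1.3.** *Let $n=1$. In a) and b), take $F_h=\pi^{-1}e^{-x^2-\xi^2}$.*

*a) For $W=0$, there is a time independent $V\in W^{\infty,\infty}$ such that, for each $\theta>2/3$ and all large $N$, $d_N(\frac\theta\Gamma\log\frac1h)\to\infty$ as $h\to0$.*

*b) Given $\kappa_V>0$ and $\kappa_W\ge0$, there are $\tau>0$ and potentials $W$, $(V_T)_{T>0}$ with these constants, satisfying the hypotheses of theorem 1.1 uniformly in $T$, with the following property. For each $N\ge1$ there is $c_N>0$ such that*
$$d_N(t)\ge c_N\big(h^2e^{3\Gamma t}\big)^N\quad\text{if }\ t=T+\tau,\quad T\ge1/c_N,\quad h^2e^{3\Gamma t}\le c_N .$$

*c) For every integer $m\ge2$ and every $\theta>1/2$, there are time independent potentials $V\in W^{\infty,\infty}$ and $W\in W^{m,\infty}$, data satisfying (H), and a sequence $h\to0$ along which, for each $N$, eventually*
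$$\sup\Big\{d_N(t):0\le t\le\tfrac\theta\Gamma\log\tfrac1h\Big\}\ge h^{3m+14}.$$

Tensor products with a freely evolving Gaussian give the same examples in every dimension. By b), the bound (1.4) is attained for every $N\ge1$, and the Vlasov approximation can have an error of order one at time $\frac2{3\Gamma}\log\frac1h-O(1)$. The obstruction in c) is nonlinear: the particles are diffracted by the fine structure of their own mean field. Points a) and c) concern the full expansion. We do not determine the best time for the first term alone in those two classes of potentials.

Convergence rates in strong norms were obtained by Athanassoulis, Paul, Pezzotti and Pulvirenti [APPP], and by Benedikter, Porta, Saffirio and Schlein [BPSS]. For $W\in W^{2,\infty}$ and data in a weighted Sobolev space, [BPSS] gives the trace norm bound $Ch\exp(Ce^{Ct})$, which reaches times of order $\log\log\frac1h$. Lafleche and Saffirio [LS] treat singular interactions, including the Coulomb one, which we do not consider. Their Gronwall factor is also the exponential of a norm of derivatives of the Vlasov solution. Golse and Paul [GP] obtain a single exponential in a weak, Wasserstein type, sense. For results uniform in time in a scattering regime, see [S].

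For linear equations and bounded observables, logarithmic times go back to Bambusi, Graffi and Paul [BGP]. The constant $2/3$ appears in Bouzouina and Robert [BR] and in Guedes Bonthonneau [GB]. Prouff [P] proves Egorov theorems with Hörmander metrics.

Our proofs borrow several ideas. As in Dobrushin [D], the error in the mean field is estimated by testing against Lipschitz functions. As in Grenier [G], an approximation of high order absorbs a crude exponential stability bound. The scale $h^{2/3}$ used below is that of the Airy fringes of Wigner functions (see [SB]). Example b) follows the scheme of Hernández, Ranard and Riedel [HRR], in which a state is stretched and then exposed to a nonlinear force.

Sections 2 and 3 contain the linear estimates, two of which are proved in appendices A and B. The $u_j$ are estimated in section 4. The three theorems are proved in sections 5, 6 and 7.

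## 2. Trace class operators and a metric adapted to the flow.

For a scale $\delta\in[h,1]$, specified at each use, set
$$\|a\|_{k,p}=\sum_{|\alpha|\le k}\delta^{|\alpha|}\|\partial^\alpha a\|_{L^p}.$$
We recall the following estimates (Rondeaux [R]; [AKN], propositions 2.1, 2.2 and theorems 3.1, 3.2).

**Proposition 2.1.** *Let $\delta=\sqrt h$. There are $C$ and $K$, depending only on $n$, such that*
$$\|a\|_{\rm tr}\le C\|a\|_{2n+2,1},\qquad\|a\|_{L^1}\le C\sum_{|\alpha|\le2n+2}h^{|\alpha|/2}\|\partial^\alpha a\|_{\rm tr},\qquad\|Op_h(a)\|\le C\|a\|_{K,\infty}.\tag{2.1}$$
*For $a,b\in W^{\infty,\infty}$ and $u\in W^{\infty,1}$,*
$$\begin{aligned}\|[Op_h(a),Op_h(b)]\|&\le Ch\|\nabla a\|_{K,\infty}\|\nabla b\|_{K,\infty},\\ \|[Op_h(a),\widehat u]\|_{\mathcal L^1}&\le Ch\|\nabla a\|_{K,\infty}\|\nabla u\|_{K,1}.\end{aligned}\tag{2.2}$$

We also use the elementary bounds
$$(2\pi h)^{n/2}\|a\|_{L^2}\le\|a\|_{\rm tr},\qquad\|Op_h(a)\|\le(\pi h)^{-n}\|a\|_{L^1}.\tag{2.3}$$
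The operator and trace norms are unchanged when the symbol is composed with an affine symplectic map ([H], theorem 18.5.9).

In theorem 1.1 the symbols oscillate at scales down to $h^{2/3}$, so (2.1) cannot be applied directly. Let $E(t,x)$ be a gradient field with bounded $x$-derivatives of every order $\ge1$. Let $\Phi_{s,t}$ be the flow of $(2\xi,-E)$ from time $t$ to time $s$. Suppose that, on the time interval considered,
$$|D\Phi_{s,t}|\le Ce^{\Gamma|t-s|}.\tag{2.4}$$
Put $L(t)=e^{\Gamma t}$. For $X,v\in\mathbb R^{2n}$, let $v_s=D\Phi_{s,t}(X)v$ and define
$$|v|_{t,X}^2=|v_0|^2+\int_0^tL(s)|v_s|^2ds,\qquad[a]_{t,k}=\sum_{j\le k}\int|D^ja(X)|_{t,X}\,dX .$$
Here $|D^ja(X)|_{t,X}$ is the corresponding norm of the multilinear form $D^ja(X)$.

**Proposition 2.2.** *For $0\le s\le t$,*
$$[ba]_{t,k}\le C\|b\|_{W^{k,\infty}}[a]_{t,k},\qquad[\nabla a]_{t,k}\le CL(t)[a]_{t,k+1},\qquad[a\circ\Phi_{s,t}]_{t,k}\le C[a]_{s,k}.\tag{2.5}$$
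*These inequalities also hold if the integral in $X$ is replaced by a supremum. If $h^2L(t)^3\le A$, then*
$$\|a\|_{\rm tr}\le C[a]_{t,2n+2}.\tag{2.6}$$

The proof is in appendix A.

## 3. The Moyal bracket with a potential.

Let $\phi(t,x)$ be real, piecewise continuous in $t$, with bounded $x$-derivatives of every order $\ge2$. Let $E=\nabla\phi$. The propagator of $-h^2\Delta+\phi$ preserves $\mathcal S$ (see [F]). Conjugation by it induces a map $U(t,s)$ on symbols, acting on $\mathcal S$ and $\mathcal S'$. This map fixes constants, preserves the $L^2$ and trace norms, and has transpose $U(s,t)$. It is the propagator of
$$\partial_tu+2\xi\cdot\nabla_xu=\Theta_h[\phi]u,\qquad\Theta_h[\phi]=\frac{\phi(x+\frac{ih}2\partial_\xi)-\phi(x-\frac{ih}2\partial_\xi)}{ih}.\tag{3.1}$$
The function $\Theta_h[\phi]u$ corresponds to the operator $(ih)^{-1}[\phi,\widehat u]$. It is a divergence:
$$\Theta_h[\phi]u={\rm div}_\xi M_h[E]u,\qquad M_h[E]=\sigma_E(x,ih\partial_\xi),\qquad\sigma_E(x,w)=\int_{-1/2}^{1/2}E(x+sw)\,ds .$$
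Taylor's formula in $w$ gives, for every $\nu\ge0$,
$$M_h[E]-\sum_{k<\nu}h^{2k}B_k[E]=h^{2\nu}\sum_{|\alpha|=2\nu}\sigma_\alpha(x,ih\partial_\xi)\partial_\xi^\alpha,\qquad\|\sigma_\alpha\|_{W^{k,\infty}}\le C\|\nabla^{2\nu}E\|_{W^{k,\infty}}.\tag{3.2}$$

**Lemma 3.1.** *For $\delta\in[h,1]$ and $p\in\{1,\infty\}$,*
$$\|\sigma(x,ih\partial_\xi)a\|_{k,p}\le C\|\sigma\|_{W^{k+n+1,\infty}}\|a\|_{k+2n,p}.$$
*Under the hypotheses of (2.6),*
$$\|\sigma(x,ih\partial_\xi)a\|_{\rm tr}\le C\|\sigma\|_{W^{3n+3,\infty}}[a]_{t,4n+2}.$$

*Proof.* Write $\sigma(x,w)(1+|w|^2)^{-n}=\int g(x,\eta)e^{iw\cdot\eta}d\eta$. Integration by parts gives
$$|\partial_x^\alpha g|\le C\|\sigma\|_{W^{|\alpha|+n+1,\infty}}(1+|\eta|)^{-n-1}.$$
With $\tilde a=(1-h^2\Delta_\xi)^na$, we have
$$\sigma(x,ih\partial_\xi)a=\int g(x,\eta)\,\tilde a(x,\xi-h\eta)\,d\eta .$$
The norms to be estimated are translation invariant, so it suffices to bound them on $g(\cdot,\eta)\tilde a$. For the first, use the Leibniz rule. For the second, use (2.5), (2.6) and $hL\le C$. ∎

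**Proposition 3.2.** *Let $\delta=h^{2/3}$. For every $k$ there are $K$ and $C$ such that, for all $s,t$ and $p\in\{1,\infty\}$,*
$$\|U(t,s)a\|_{k,p}\le Ce^{C|t-s|}\|a\|_{K,p},\qquad\|\nabla U(t,s)a\|_{k,\infty}\le Ce^{C|t-s|}\|\nabla a\|_{K,\infty}.\tag{3.3}$$
*The constant depends on $\phi$ only through finitely many of the numbers $\|\partial^\alpha\phi\|_\infty$, $|\alpha|\ge2$. The same estimates hold with $\delta=\sqrt h$, with a constant depending instead on finitely many of the numbers $h^{|\alpha|/2-1}\|\partial^\alpha\phi\|_\infty$, $|\alpha|\ge2$.*

The proof is in appendix B.

## 4. The approximate solution.

In this section $t\le C_*\log(2/h)$, where $C_*$ is arbitrary and fixed. In particular, $ht$ is bounded.

The function $e^{h\Delta/4}F_h$ is the Husimi function of $\rho_h(0)$. It is nonnegative with integral at most $1$, so $\|F_h\|_{L^1}\le1+Ch$. Equation (1.1) is solved by the usual iteration on characteristics, which does not require $F_h\ge0$ (see [D], [BPSS]). Let $\Phi$ be its flow, and let $q_{t,s}$ be the position component of $\Phi_{t,s}$.

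Set $\Gamma_h^2=2(\kappa_V+(1+Ch)\kappa_W)$. Then $2|\nabla E_0|\le\Gamma_h^2$ and $\Gamma_h=\Gamma+O(h)$. The variational equation $\ddot y=-2\nabla E_0\,y$ therefore gives (2.4), as well as
$$|\partial_\xi q_{t,s}|\le2\Gamma_h^{-1}\sinh(\Gamma_h|t-s|).$$

For $j\ge1$, equation (1.3) is equivalent to
$$u_j(t)=\int_0^t\big(E_j\cdot\nabla_\xi u_0+{\rm div}_\xi G_j\big)(s)\circ\Phi_{s,t}\,ds,\qquad G_j=\sum_{\substack{k+l+l'=j\\ l,l'<j}}B_k[E_l]u_{l'}.\tag{4.1}$$
Insert this in $E_j=\nabla W\star u_j$, change variables and integrate by parts. This gives
$$E_j(t,x)=\int_0^t\!\!\int\nabla^2W\big(x-q_{t,s}(Y)\big)\,\partial_\xi q_{t,s}(Y)\,(E_ju_0+G_j)(s,Y)\,dY\,ds.\tag{4.2}$$
This linear Volterra equation determines $E_j$, and hence $u_j$. It also shows that
$$\|E_j(t)\|_\infty\le z(t):=\int_0^t\frac{\sinh(\Gamma_h(t-s))}{\Gamma_h}\Big(\Gamma_h^2\|E_j(s)\|_\infty+2\kappa_W\|G_j(s)\|_{L^1}\Big)ds.$$
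We have $z''\le2\Gamma_h^2z+C\|G_j\|_{L^1}$ and $z(0)=z'(0)=0$. Consequently
$$\|E_j(t)\|_\infty\le C\int_0^te^{\sqrt2\,\Gamma(t-s)}\|G_j(s)\|_{L^1}ds.\tag{4.3}$$

**Proposition 4.1.** *Under the hypotheses of theorem 1.1, with $L=e^{\Gamma t}$, we have for all $k$*
$$[u_j(t)]_{t,k}+\|u_j(t)\|_\infty\le CL^{3j}\quad(j\ge0),\qquad\|E_j(t)\|_{W^{k,\infty}}\le CL^{3j-1}\quad(j\ge1).$$

*Proof.* The derivatives of $E_0$ of order $\ge1$ are bounded, so proposition 2.2 applies. It gives the case $j=0$.

Assume the result below $j$, and consider a term $B_k[E_l]u_{l'}$ of $G_j$. If $l\ge1$, its norms $[\,\cdot\,]_{t,k'}$ are $O(L^{3l-1+2k+3l'})$. If $l=0$, then $k\ge1$ and they are $O(L^{2k+3l'})$. In both cases they are $O(L^{3j-1})$.

Since $3j-1\ge2>\sqrt2$, (4.3) gives $\|E_j\|_\infty\le CL^{3j-1}$. Differentiating (4.2) in $x$ gives the same bound for the derivatives of $E_j$. Finally, (4.1) and (2.5), in its integral and supremum forms, give the bounds on $u_j$. ∎

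**Proposition 4.2.** *Under the hypotheses of theorem 1.2, with $L=e^{\gamma't}$ for any $\gamma'>\Gamma$,*
$$\|\partial^\alpha u_j(t)\|_{L^1}\le CL^{4j+|\alpha|},\qquad\|\partial^\alpha E_j(t)\|_\infty\le CL^{4j-1+|\alpha|},$$
*where the second estimate requires $j+|\alpha|\ge1$.*

*Proof.* In this proof only, let $[a]_{t,k}=\sum_{|\alpha|\le k}L(t)^{-|\alpha|}\|\partial^\alpha a\|_{L^1}$. We use the inequality
$$\|\nabla^k(\nabla W\star a)\|_\infty\le C\|\nabla^{k-1}a\|_{L^1},\qquad k\ge1.\tag{4.4}$$
We first prove, by induction on $k\ge1$, that
$$\|\nabla^kE_0\|_\infty\le CL^{k-1},\qquad|D^k\Phi_{s,t}|\le C\frac{L(t)^k}{L(s)}\quad(s\le t),\qquad[u_0(t)]_{t,k}\le C.$$
The first bound follows from (4.4) and the third bound at order $k-1$. For $k=1$, the second follows from (2.4). For $k\ge2$, the variational equation of order $k$ gives
$$|D^k\Phi_{s,t}|\le C\sum_{l=2}^k\int_s^te^{\Gamma(\tau-s)}L(\tau)^{l-1}\frac{L(t)^k}{L(\tau)^l}\,d\tau\le C\frac{L(t)^k}{L(s)},$$
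because $\gamma'>\Gamma$. The chain rule now gives $[a\circ\Phi_{s,t}]_{t,k}\le C[a]_{s,k}$, and hence the third bound.

Next assume the proposition below $j\ge1$. Each term of $G_j$ has size $L^{4l-1+2k}L^{4l'+2k}=L^{4j-1}$ in all these norms. Thus $\|E_j\|_\infty\le CL^{4j-1}$ by (4.3). By (4.1), the bounds for $k$ derivatives of $E_j$ imply those for $k$ derivatives of $u_j$. By (4.4), these imply the bounds for $k+1$ derivatives of $E_j$. Induction on $k$ concludes the proof. ∎

For $N\ge1$, let $E^{(N)}=\nabla V+\nabla W\star u^{(N)}$. By (1.3) and (3.2),
$$\partial_tu^{(N)}+2\xi\cdot\nabla_xu^{(N)}={\rm div}_\xi\big(M_h[E^{(N)}]u^{(N)}-R_N\big),\tag{4.5}$$
where $R_N$ is a finite sum of terms
$$h^{2(l+l'+\nu)}\sigma(x,ih\partial_\xi)\partial_\xi^\alpha u_{l'},\qquad\|\sigma\|_{W^{k,\infty}}\le C\|\nabla^{2\nu}E_l\|_{W^{k,\infty}}.\tag{4.6}$$
Here $l,l'<N$, $\nu=\max(N-l-l',0)$ and $|\alpha|=2\nu$. Note that $\nu\ge1$ when $l=0$.

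## 5. Proof of theorem 1.1.

Take $\delta=h^{2/3}$, $L=e^{\Gamma t}$ and $\varepsilon=h^2L^3=(\delta L)^3\le A$. Then $\|a\|_{k,1}\le C[a]_{t,k}$. Applying lemma 3.1 and proposition 4.1 to (4.6), with the same count of powers as for $G_j$, we obtain
$$L\|R_N\|_{L^1}+\|{\rm div}_\xi R_N\|_{k,1}+\|{\rm div}_\xi R_N\|_{\rm tr}\le C_{N,k}\,\varepsilon^N.\tag{5.1}$$

Let $U$ be associated with the exact potential $\phi_h$. Since $\|\rho_h\|_{\mathcal L^1}\le1$, proposition 3.2 applies uniformly in $h$. Set $r=u_h-u^{(N)}$ and $e=\nabla W\star r$. Duhamel's formula gives
$$r(t)=\int_0^tU(t,s)\,{\rm div}_\xi G(s)\,ds,\qquad G=M_h[e]u^{(N)}+R_N.\tag{5.2}$$

*First step: the mean field.* Test (5.2) against the derivatives of $\nabla W(x-\cdot)$. Transpose $U$, integrate by parts, and use the second estimate in (3.3). We find
$$\|e(t)\|_{W^{k,\infty}}\le C_k\int_0^te^{C_k(t-s)}\|G(s)\|_{L^1}ds,\tag{5.3}$$
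with $C_k$ independent of $N$.

Let $y=\|e\|_{W^{n+1,\infty}}$. By proposition 4.1, $\|u^{(N)}\|_{2n,1}\le C+C_N\varepsilon$. Lemma 3.1 and (5.1) therefore give
$$y(t)\le\int_0^te^{C_0(t-s)}\Big((C_0+C_N\varepsilon)y+C_N\varepsilon^NL^{-1}\Big)(s)\,ds,$$
where $C_0$ does not depend on $N$. Since $\int_0^t\varepsilon\le A/(3\Gamma)$, Gronwall's lemma yields
$$y(t)\le C_N\int_0^te^{2C_0(t-s)}\varepsilon(s)^NL(s)^{-1}ds\le C_N\,\varepsilon(t)^NL(t)^{-1},$$
provided $(3N-1)\Gamma>2C_0$. Thus $\|G\|_{L^1}\le C_N\varepsilon^N/L$. Using (5.3) again, for every $k$ and all sufficiently large $N$,
$$\|e\|_{W^{k,\infty}}\le C\varepsilon^N/L.$$

*Second step: the strong norms.* We have ${\rm div}_\xi M_h[e]u^{(N)}=M_h[e]\cdot\nabla_\xi u^{(N)}$, and this derivative costs one factor $L$. By lemma 3.1 and (5.1), for every $K$ and all large $N$,
$$\|{\rm div}_\xi G\|_{K,1}+\|{\rm div}_\xi G\|_{\rm tr}\le C\varepsilon^N.$$
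Insert this in (5.2). The map $U$ preserves the trace norm, and the exponential in (3.3) is absorbed once $3N\Gamma$ exceeds its rate. Hence, for every $k$ and all large $N$,
$$\|r\|_{k,1}+\|r\|_{\rm tr}\le C\varepsilon^N.$$
Since $\delta^{-1}=L\varepsilon^{-1/3}$, this gives $\|\partial^\alpha r\|_{L^1}\le CL^{|\alpha|}\varepsilon^{N-|\alpha|/3}$ for $|\alpha|\le k$.

To obtain (1.4) at a given order $N_0$, take $N$ large and write
$$u_h-u^{(N_0)}=r+\sum_{N_0\le j<N}h^{2j}u_j.\tag{5.4}$$
The sum is estimated by propositions 4.1 and 2.2.

Finally, if $h^2L^3\ge1$, then $\delta^{-1}\le L$, and (3.3) applied to $u_h=U(t,0)F_h$ gives $\|\partial^\alpha u_h\|_{L^1}\le Ce^{Ct}$. If $h^2L^3\le1$, this bound follows from (1.4) with $N=0$. ∎

## 6. Proof of theorem 1.2.

Choose $\gamma'\in(\Gamma,\gamma)$, and take $L=e^{\gamma't}$ and $\delta=\sqrt h$. On the time interval of the theorem, $h^2L^4\le Ch^\eta$ with $\eta=2(1-\gamma'/\gamma)>0$. In particular $\delta L\le C$. By (4.6), lemma 3.1, proposition 4.2 and (2.1),
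$$\|{\rm div}_\xi R_N\|_{\rm tr}\le C_NL^{3n+3}(h^2L^4)^N\le C_Nh^{\eta N-2n-2}.$$

*First step: the trace norm.* We now use the unitary propagator $\mathcal U$ of the approximate potential $\phi^{(N)}=V+W\star u^{(N)}$. For $|\alpha|\ge2$, proposition 4.2 gives
$$\|\partial^\alpha\phi^{(N)}\|_\infty\le(C_\alpha+C_{\alpha,N}h^\eta)L^{|\alpha|-2}.$$
For $h\le h_N$, proposition 3.2 thus applies at the scale $\sqrt h$ with constants independent of $N$. Likewise, $\rho^{(N)}=\widehat{u^{(N)}}$ satisfies $\|\rho^{(N)}\|_{\mathcal L^1}\le C$, and $\|\nabla u^{(N)}\|_{K,1}\le Ch^{-1/2}$. In this step, constants without index do not depend on $N$.

Let $D=\rho_h-\rho^{(N)}$ and $\psi(x)={\rm Tr}(W(x-\cdot)D)$. By (4.5),
$$D(t)=\int_0^t\mathcal U(t,s)\Big(\frac1{ih}[\psi,\rho^{(N)}]+f\Big)(s)\,\mathcal U(s,t)\,ds,\qquad f=\frac1{ih}[\psi,D]+\widehat{{\rm div}_\xi R_N}.\tag{6.1}$$
We estimate
$$Y=\|\nabla\psi\|_\infty+\sqrt h\,\|D\|_{\mathcal L^1}.$$
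First, $\|f\|_{\mathcal L^1}\le Ch^{-2}Y^2+C_Nh^{\eta N-2n-2}$.

Let $W^\flat$ and $\psi^\flat$ be the convolutions of $W$ and $\psi$ with an even mollifier of width $\sqrt h$. Since $\nabla^2W$ is bounded,
$$\|\psi-\psi^\flat\|_\infty+\sqrt h\,\|\nabla(\psi-\psi^\flat)\|_\infty\le Ch\|D\|_{\mathcal L^1},\qquad\|\nabla\psi^\flat\|_{K,\infty}\le C\|\nabla\psi\|_\infty .$$
Apply (2.2) to $\psi^\flat$, and treat $\psi-\psi^\flat$ as a bounded operator. This gives
$$h^{-1}\|[\psi,\rho^{(N)}]\|_{\mathcal L^1}\le Ch^{-1/2}Y.\tag{6.2}$$

To estimate $\partial_j\psi^\flat(t,x)$, multiply (6.1) by $\partial_jW^\flat(x-\cdot)$ and take the trace. The operator
$$B=\mathcal U(s,t)\,\partial_jW^\flat(x-\cdot)\,\mathcal U(t,s)$$
has norm at most $C$. By (3.3), its symbol $b$ lies in $W^{\infty,\infty}$ and satisfies $\|\nabla b\|_{K,\infty}\le Ce^{C(t-s)}$. Cyclicity of the trace and (2.2) give
$$\begin{aligned}|{\rm Tr}(B[\psi,\rho^{(N)}])|&\le\|[B,\psi^\flat]\|\,\|\rho^{(N)}\|_{\mathcal L^1}+\|\psi-\psi^\flat\|_\infty\|[B,\rho^{(N)}]\|_{\mathcal L^1}\\&\le Che^{C(t-s)}Y(s).\end{aligned}$$
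Together with (6.1) and (6.2), this yields
$$Y(t)\le C\int_0^te^{C(t-s)}\big(Y+h^{-2}Y^2+C_Nh^{\eta N-2n-2}\big)ds.$$
Recall that $t=O(\log(2/h))$. As long as $Y\le h^2$, Gronwall's lemma gives $Y\le C_Nh^{\eta N-C}$. For $N$ large and $h$ small this is less than $h^2/2$, so by continuity the bound holds on the whole interval. Therefore, for every $M$ and all large $N$,
$$\|u_h-u^{(N)}\|_{\rm tr}\le C_Nh^M.\tag{6.3}$$
For $h$ bounded below, (6.3) is immediate.

*Second step: derivatives.* Let $I_k=\sum_{|\alpha|\le k}h^{|\alpha|}\|\partial^\alpha u_h\|_{\rm tr}$. For $|\beta|\ge1$ we have $h^{|\beta|-1}\|\partial^\beta\phi_h\|_\infty\le C(1+I_{|\beta|-1})$. Also $\|\Theta_h[g]a\|_{\rm tr}\le2h^{-1}\|g\|_\infty\|a\|_{\rm tr}$. Differentiating (3.1), by means of difference quotients and induction on $k$, we get
$$I_k(t)\le I_k(0)+C_k\int_0^t\big(I_k+(1+I_{k-1})^2\big)ds.$$
Thus $I_k\le C_ke^{C_kt}$. It follows that $\|\partial^\alpha(u_h-u^{(N)})\|_{\rm tr}\le C_{\alpha,N}h^{-C_\alpha}$, with an exponent independent of $N$.

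Translations are isometries for the trace norm, so Landau's inequality $\|\partial_ja\|_{\rm tr}^2\le4\|a\|_{\rm tr}\|\partial_j^2a\|_{\rm tr}$ holds. Applied repeatedly, it extends (6.3) to any fixed derivative of $u_h-u^{(N)}$, for $N$ large. By (2.1), the same is true in $L^1$. We conclude with (5.4), taking $M=2N_0$ and estimating the sum by proposition 4.2 and (2.1). ∎

## 7. Proof of theorem 1.3.

The Gaussian $F=\pi^{-1}e^{-x^2-\xi^2}$ satisfies (H), since $\widehat F$ is a mixture of coherent states. Put $x_\pm=\frac12(x\pm2\xi/\Gamma)$, write $F=f(x_+,x_-)$, and let $f_j=\partial_2^{3j}f$. In the potential $-\Gamma^2x^2/4$ we have, with $\lambda=e^{\Gamma T}$,
$$u_0(T)=f(x_+/\lambda,\lambda x_-),\qquad u_j(T)=0\quad(j\ge1).\tag{7.1}$$

**Lemma 7.1.** *Suppose that $E_j=0$ for $j\ge1$, and that $E(s,x)=E_0(T+s,x)$ does not depend on $T$ for $0\le s\le\tau$. Let $\Psi_s$ be the flow of $E$ from $0$ to $s$, with position component $q_s$, and let $J_s=\partial_{x_+}q_s$. On any open set where (7.1) holds,*
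$$u_j(T+\tau)\circ\Psi_\tau=\frac{\lambda^{3j}}{j!}\,\omega^j\,f_j(x_+/\lambda,\lambda x_-)+O(\lambda^{3j-1}),\qquad\omega=\frac1{24\Gamma^3}\int_0^\tau E''(s,q_s)J_s^3\,ds,$$
*with a uniform remainder.*

*Proof.* The pullback of $\partial_\xi$ by $\Psi_s$ is $Z_s=(\partial_xq_s)\partial_\xi-(\partial_\xi q_s)\partial_x$, and $Z_sx_-=-J_s/\Gamma$. The functions $v_j=u_j(T+s)\circ\Psi_s$ satisfy
$$\partial_sv_j=\sum_{k=1}^jb_kE^{(2k)}(s,q_s)Z_s^{2k+1}v_{j-k},$$
with constants $b_k$ and $b_1=-1/24$. By induction, $v_j(\tau)$ is obtained from $u_0(T)$ by a differential operator of order $3j$, with bounded coefficients independent of $T$. Only the terms $k=1$ contribute to its principal part. Its coefficient of $\partial_{x_-}^{3j}$ is therefore $\omega^j/j!$. ∎

Note that $\ddot J=-2E'J$, with $J_0=1$ and $\dot J_0=\Gamma$.

*Proof of a).* Choose $V\in W^{\infty,\infty}$ with $|V''|\le\Gamma^2/2$ such that $V=-\Gamma^2x^2/4$ on $[-1,1]$ and $V''\le0<V'''$ on $(1,2)$. Let $X_0$ be the point $x_+=1/2$, $x_-=0$, and let $\tau$ be the first time at which $q_\tau(X_0)=3/2$. Along this trajectory $J\ge1$, so $\omega(X_0)>0$.

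Choose an open interval $I\subset(0,1/4)$ on whose closure $f_N(0,\cdot)$ does not vanish. For small $c>0$, let
$$\Sigma=\{|x_+-1/2|<c,\ \lambda x_-\in I\}.$$
The trajectories that lie in $\Sigma$ at time $T$ stay in $|x|<1$ during $[0,T]$. Hence (7.1) holds on $\Sigma$.

If $T+\tau=\frac\theta\Gamma\log\frac1h$, then $h^2\lambda^3$ is a constant times $h^{2-3\theta}$, which tends to infinity. By the lemma, $|u^{(N+1)}|\ge c(h^2\lambda^3)^N$ on $\Psi_\tau(\Sigma)$, a set of measure comparable to $1/\lambda$. On the other hand, $\|u_h\|_{L^2}$ is constant. By (2.3),
$$d_{N+1}(T+\tau)\ge c\sqrt h\,\big((h^2\lambda^3)^N\lambda^{-1}-C\big).$$
This tends to infinity if $N$ is large. ∎

*Proof of b).* Let $r$ solve $\ddot r=2\kappa_Wr$, with $r(0)=1$ and $\dot r(0)=\Gamma$. Then $r\ge1$. Take
$$W=-\frac{\kappa_Wx^2}2,\qquad V_T(t,x)=\begin{cases}-\kappa_Vx^2/2,&t<T,\\ \kappa_V\cos\big(x/r(t-T)\big),&t\ge T.\end{cases}$$
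Consider the linear problem with potential $V_T+W$. Its solution and its coefficients $u_j$ are even in $(x,\xi)$, and $\int u_j=0$ for $j\ge1$. They therefore solve (1.1), (1.2) and (1.3), with $E_j=0$ for $j\ge1$. Moreover, (7.1) holds everywhere.

Here $E''=\kappa_Vr^{-3}\sin(x/r)$. The function $g=q_s-x_+r(s)$ satisfies $\ddot g=2\kappa_Wg+O(1)$, with initial data $O(|x_-|)$. Hence $q_s/r=x_++O(|x_-|+s^2)$ for $s\le1$. Since $J_s$ and $r(s)$ are $1+O(s)$,
$$\omega=\frac{\kappa_V\tau}{24\Gamma^3}\big(\sin x_++O(|x_-|+\tau)\big).$$
Fix $\tau$ so small that $\omega\ge c>0$ when $\sin x_+>1/2$ and $|x_-|<\tau$.

Let $\beta\ge0$ be smooth, $2\pi$-periodic, nonzero and supported in $\{\sin>1/2\}$. Set
$$a_0=\beta(x_+)f_N(x_+/\lambda,\lambda x_-),\qquad a=U(T+\tau,T)a_0.$$
Let $\varepsilon=h^2e^{3\Gamma(T+\tau)}\le1$. After composition with the symplectic map $(x_+,x_-)\mapsto(\lambda^{1/2}x_+,\lambda^{-1/2}x_-)$, each derivative of $a_0$ costs at most $\lambda^{1/2}\le h^{-1/2}$. Thus $\|Op_h(a)\|=\|Op_h(a_0)\|\le C$ by (2.1).

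Duhamel's formula, (3.2) with $\nu=1$, lemma 3.1 and (3.3) give $\|a-a_0\circ\Psi_\tau^{-1}\|_\infty\le C\varepsilon$. In particular $\|a\|_\infty\le C$. Also $\|a_0\|_{L^1}\le C$. By theorem 1.1 at order $N+1$ and lemma 7.1, at time $T+\tau$,
$$\langle a,u_h-u^{(N)}\rangle=\frac{(h^2\lambda^3)^N}{N!}\Big(\int\beta(x_+)\,\omega^Nf_N(x_+/\lambda,\lambda x_-)^2\,dxd\xi+O(\lambda^{-1})\Big)+O(\varepsilon^{N+1}).$$
The region $|x_-|\ge\tau$ contributes $o(1)$ to the integral as $\lambda\to\infty$. By periodic averaging in $x_+$, the rest is bounded below by a positive constant. The left side is at most $Cd_N(T+\tau)$. This proves b). ∎

*Proof of c).* It suffices to reach the time $t_h=\frac\theta{\Gamma_0}\log\frac1h$, where $\Gamma_0^2=2\kappa_V$ and $\theta\in(1/2,2/3)$ is arbitrary. Indeed, $\kappa_W$ will be as small as we wish.

*First step: a sharp edge.* Take $V$ as in a), with $\Gamma_0$ in place of $\Gamma$. Require in addition that, for some $x_*>2$:

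- $V\le V(-1)$ on $(-\infty,-1]$, and $V<0$ on $(0,x_*)$;
- $V(x_*)=0$, $V'>0$ on $[x_*,x_*+1]$, and $V'\ge0$ beyond.

Let $H=\xi^2+V$. The set $\mathcal T=\{H\le0,\ x\ge0\}$ is compact and invariant under the flow of $H$. Choose a real $\chi\in C_c^\infty(\{H<V(x_*+1)\})$ equal to $1$ near $\mathcal T$. Let $F_h^0$ be the Weyl symbol of $Op_h(\chi)^2$. Modulo $O(h^\infty)$ in $\mathcal S$, it equals $1$ near $\mathcal T$ and is supported in ${\rm supp}\,\chi$. Let $v$ solve (3.1) with potential $V$ and datum $F_h^0$.

An orbit with $0<H<V(x_*+1)$ comes from the left, crosses $[-1,1]$ in time $\Gamma_0^{-1}\log(1/H)+O(1)$, turns once, and leaves to the left. Hence, for $t\in\mathcal I=[t_h-h^2,t_h]$,
$$\Phi_{t,0}({\rm supp}\,\chi)\cap\{x\ge1/4\}\subset\{H\le Ch^\theta\}.\tag{7.2}$$

We use a general consequence of (4.1) and the bounds of section 4. For $j\ge1$, the function $u_j(t)\circ\Phi_{t,0}$ is obtained from the datum by a differential operator with no term of order zero and with coefficients $O(h^{-C_j})$.

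Since $\theta<2/3$, theorem 1.1 and proposition 4.1 now show that $v$ is bounded for $t\in\mathcal I$. They also show that $v=1+O(h^\infty)$ on $\mathcal T$, and $v=O(h^\infty)$ on $\{x\ge1/4,\ H>Ch^\theta\}$. These errors remain $O(h^\infty)$ after integration in $\xi$. So the density $\varrho=\int v\,d\xi$ satisfies
$$\varrho(t,x)=2\sqrt{(-V(x))_+}+O(h^{\theta/2}),\qquad x\ge1/4.$$

Choose $\zeta\in\mathcal S$, with Fourier transform supported in $1\le|k|\le2$, such that $\int\zeta(s)(-s)_+^{1/2}ds\ne0$. Since $\theta>1/2$,
$$\Big|\int\zeta\Big(\frac{x-x_*}{\sqrt h}\Big)\varrho(t_h,x)\,dx\Big|\ge ch^{3/4}.$$
Thus $\tilde\varrho(t,k)=\int\varrho\,e^{-ikx}dx$ satisfies $|\tilde\varrho(t_h,k_h)|\ge ch^{3/4}$ for some $k_h\in[h^{-1/2},2h^{-1/2}]$. The continuity equation and the bound on the kinetic energy give $|\partial_t\tilde\varrho|\le C|k|$. So $\tilde\varrho(t,k_h)$ varies by $O(h^{3/2})$ on $\mathcal I$.

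*Second step: the interaction.* Choose small numbers $h_j$ with $h_{j+1}\le h_j^{j+1}$, and set
$$W(x)=c_0\sum_jk_{h_j}^{-m-1}\cos(k_{h_j}x)\in W^{m,\infty},$$
where $c_0>0$ is arbitrarily small. From now on $h=h_j$, with $j$ large. For any frequency $k$,
$$\Theta_h[\cos(k\,\cdot)\star v]\,v=h^{-1}{\rm Im}\big(\tilde\varrho(t,k)e^{ikx}\big)\big(v(x,\xi-hk/2)-v(x,\xi+hk/2)\big).\tag{7.3}$$
Choose $x_0\in[1/2,3/4]$ such that $\tilde\varrho(t_h,k_h)e^{ik_hx_0}\in i\mathbb R_+$. Let $\Omega$ be the ball of radius $h^{3/4}$ centered at $(x_0,\Gamma_0x_0/2+hk_h/4)$. On $\Omega$ we have $H\ge c\sqrt h\gg h^\theta$. Let $a\ge0$ be a rescaled bump function of integral $1$ supported in $\Omega$.

For $(x,\xi)\in\Omega$ and $k=k_h$, the point $(x,\xi-hk/2)$ lies in $\mathcal T$. The last factor in (7.3) is then $1+O(h^\infty)$. For the lower frequencies of $W$, this factor is $O(h^\infty)$. The higher frequencies have amplitude $O(h^\infty)$. Therefore
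$$\langle a,\Theta_h[W\star v]v\rangle\ge ch^{m/2+1/4}\ge h^m,\qquad t\in\mathcal I.\tag{7.4}$$

*Third step: the nonlinear solution.* Take $F_h=\mu F_h^0$ with $\mu=h^{m+5}$. These data, of small trace, satisfy (H) for small $h$. Write $u_h=\mu(v+w)$ and $\mathcal L_h=-2\xi\partial_x+\Theta_h[V]$. Then
$$\partial_tw=\mathcal L_hw+\mu\,\Theta_h[W\star(v+w)](v+w),\qquad w(0)=0.$$
Thus $\|w\|_{\rm tr}\le C\mu t/h\le\mu h^{-2}$, and the source term differs from $\mu\Theta_h[W\star v]v$ by $O(\mu^2h^{-3})$ in trace norm. By (2.3) and (7.4),
$$\frac d{dt}\langle a,w\rangle+\langle\mathcal L_ha,w\rangle\ge\mu h^m-C\mu^2h^{-4}\ge\tfrac12\mu h^m\quad\text{on }\mathcal I.$$
We have $|a|\le Ch^{-3/2}$. By (3.2), $\mathcal L_ha=-2\xi\partial_xa+V'\partial_\xi a$ modulo $O(h^\infty)$ in $L^2$, and this function is $O(h^{-9/4})$ and supported in $\Omega$. Integrating over $\mathcal I$, we obtain
$$\sup_{t\in\mathcal I}\|w(t)\|_{L^1(\Omega)}\ge c\,\mu h^{m+7/2}.$$

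The Vlasov flow differs from the flow of $H$ by $O(\mu e^{\Gamma_0t})=O(h)$. By (7.2), it still carries ${\rm supp}\,\chi$ to a set disjoint from $\Omega$. Hence every $u^{(N)}$ is $O(h^\infty)$ on $\Omega$, as is $v$. It follows that
$$\sup_{t\in\mathcal I}\|u_h-u^{(N)}\|_{L^1(\Omega)}\ge\mu^2h^{m+4}=h^{3m+14}.$$
By (2.3), the $L^1(\Omega)$ norm is at most $Ch^{1/4}$ times the trace norm. This proves c). ∎

## Appendix A. Proof of proposition 2.2.

*Comparison with the Euclidean norm.* By (2.4), $|v_s|\le C|v|L(t)/L(s)$. Also $|v_s|\le C|v_0|$ for $s\le1$, and $|v_s|^2\le C\int_{s-1}^s|v_\tau|^2d\tau$ for $s\ge1$. Hence
$$c\sup_{0\le s\le t}|v_s|\le|v|_{t,X}\le CL(t)|v|.\tag{A.1}$$
Since $v_t=v$, this proves the first two inequalities in (2.5).

*Derivatives of the flow.* We claim that, for $k\ge2$, $s\le t$ and $|v^j|_{t,X}\le1$,
$$|D^k\Phi_{s,t}(X)[v^1,\dots,v^k]|\le C_k/L(s).\tag{A.2}$$
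For $B\subset\{1,\dots,k\}$, let $y_B(s)$ be the derivative of $\Phi_{s,t}$ along the vectors $v^j$, $j\in B$. The vector in (A.2) vanishes at $s=t$ and solves the variational equation with a source $S$. This source is bounded by a sum of products of at least two factors $|y_B|$, with $|B|<k$.

Each such factor satisfies $\sup|y_B|+\int_0^tL|y_B|^2\le C$. For $|B|=1$ this follows from (A.1) and the definition of the metric. Otherwise it follows from the induction hypothesis. Thus $\int_0^tL|S|\le C$. By (2.4), the left side of (A.2) is at most $CL(s)^{-1}\int_s^tL|S|$, which proves the claim.

By (A.1) and (A.2), $|y_B(s)|_{s,\Phi_{s,t}X}\le C$ for $|B|\ge2$. For $|B|=1$ this holds by definition of the metric. The chain rule and conservation of volume give the third inequality in (2.5). All these estimates are pointwise, so they also give the supremum version.

*Slow variation.* By (A.2) with $k=2$, and since $\int_0^\infty L^{-1}<\infty$,
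$$\big|w\cdot\nabla_X|v|_{t,X}\big|\le C|v|_{t,X}|w|_{t,X}.$$
Integrate along the segment from $X$ to $X+w$, first with $v=w$ and then with arbitrary $v$. We find that the norms at $X$ and $X+w$ are uniformly equivalent if $|w|_{t,X}\le c$.

By [H], lemma 18.4.4, there is then a partition of unity $(\chi_\nu)$ supported in balls $\{|X-X_\nu|_{t,X_\nu}\le c\}$. The overlap of these balls, and the derivatives of the $\chi_\nu$ measured in the metric, are bounded uniformly in $t$.

*Symplectic eigenvalues.* Let $\pi_t$ be the measure on $[0,t]$ equal to the unit mass at $0$ plus $L(s)ds$. The matrix of the metric is $\Lambda^*\Lambda$, where $\Lambda v=(v_s)_s\in L^2(\pi_t)$. Let $\mathcal J$ be the standard symplectic matrix. There is a linear symplectic map $S_X$ such that
$$|S_X(x,\xi)|_{t,X}^2=\sum_j\lambda_j(x_j^2+\xi_j^2),$$
where the $\pm i\lambda_j$ are the eigenvalues of $\mathcal J\Lambda^*\Lambda$ ([H], lemma 18.6.4).

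These are also eigenvalues of $\Lambda\mathcal J\Lambda^*$. Because the flow is symplectic, the kernel of this operator is $D\Phi_{s,t}\,\mathcal J\,D\Phi_{s',t}^{\,T}=D\Phi_{s,s'}\,\mathcal J$. Its Hilbert–Schmidt norm gives
$$\lambda_j^2\le C\iint e^{2\Gamma|s-s'|}d\pi_t\,d\pi_t\le C\int L^2d\pi_t\int L^{-2}d\pi_t\le CL(t)^3.$$
Thus $h\lambda_j\le C$ when $h^2L(t)^3\le A$. In other words, $\sqrt h\,S_X$ maps unit vectors to vectors of bounded length in the metric.

Apply the first estimate in (2.1) to $(\chi_\nu a)\circ S_{X_\nu}$. This gives $\|\chi_\nu a\|_{\rm tr}\le C[\chi_\nu a]_{t,2n+2}$. Summing over $\nu$ proves (2.6). ∎

## Appendix B. Proof of proposition 3.2.

The dilation $X=\sqrt h\,X'$ transforms (3.1) into the same equation with Planck constant $1$ and potential $h^{-1}\phi(t,\sqrt h\,\cdot)$. The assertion for $\delta=\sqrt h$ therefore follows from the first assertion with $h=1$. From now on $\delta=h^{2/3}$.

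*One packet.* Let $u\in\mathcal S$ solve (3.1), and let $(x_t,\xi_t)$ be a classical trajectory for $\phi$. Set
$$g(t,y,z)=\int u(t,x_t+\delta y,\xi_t+\delta\eta)\,e^{iz\cdot\eta}d\eta .$$
Since $h/\delta=\sqrt\delta$, we have
$$i\partial_tg=(-2\nabla_y\cdot\nabla_z+Q)g,\qquad Q=\delta^{-1}z\cdot\big(\sigma_E(x_t+\delta y,\sqrt\delta\,z)-\sigma_E(x_t,0)\big).$$
The function $\sigma_E(x,w)$ is real and even in $w$, and its derivatives of order $\ge1$ are bounded. Therefore, uniformly in $h$ and $t$,
$$|\nabla_yQ|\le C|z|,\qquad|\nabla_zQ|\le C(|y|+|z|^2),\qquad|\partial^\alpha Q|\le C_\alpha(1+|z|)\quad(|\alpha|\ge2).\tag{B.1}$$

Give weight $1$ to $z_j$ and $\partial_{y_j}$, and weight $2$ to $y_j$ and $\partial_{z_j}$. Let $\mathcal N_l(g)$ be the sum of $\|Pg\|_{L^2}$ over the monomials $P$ in these operators of weight at most $l$.

Commutation with $\nabla_y\cdot\nabla_z$ does not increase the weight. By (B.1), $\|[P,Q]g\|_{L^2}\le C\mathcal N_l(g)$ for each such $P$. The energy estimate thus gives
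$$\mathcal N_l(g(t))\le e^{C_l|t-s|}\mathcal N_l(g(s)).\tag{B.2}$$
The norms $\mathcal N_l$ define the topology of $\mathcal S$.

*Summation.* Write $a=\sum_{\nu\in\mathbb Z^{2n}}a_\nu$, where $a_\nu=\chi(X/\delta-\nu)a$ and $\chi\in C_c^\infty$. Let $\Phi$ be the flow of $\phi$. By (B.2) and Sobolev embedding, for each $k$ there is $K$ such that, for $|\alpha|\le k+1$,
$$\delta^{|\alpha|}|\partial^\alpha U(t,s)a_\nu(X)|\le Ce^{C|t-s|}\delta^{-2n}\|a_\nu\|_{K,1}\Big(1+\frac{|X-\Phi_{t,s}(\delta\nu)|}\delta\Big)^{-2n-2}.\tag{B.3}$$
Integrating in $X$ and summing over $\nu$ proves the first estimate in (3.3) for $p=1$.

Now fix $X$, and put $X_0=\Phi_{s,t}(X)$. The flow has Lipschitz constant at most $e^{C|t-s|}$. So the last factor in (B.3) is at most $Ce^{C|t-s|}(1+|\nu-X_0/\delta|)^{-2n-2}$. Since $\delta^{-2n}\|a_\nu\|_{K,1}\le C\|a\|_{K,\infty}$, summation gives the case $p=\infty$.

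For the second estimate we may subtract $a(X_0)$ from $a$, because $U$ fixes constants. Then
$$\delta^{-2n}\|a_\nu\|_{K,1}\le C\delta\,(1+|\nu-X_0/\delta|)\,\|\nabla a\|_{K,\infty}.$$
The sum over $\nu$ still converges. Taking $1\le|\alpha|\le k+1$ in (B.3) and dividing by $\delta$ finishes the proof. ∎
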